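# An elementary proof of the classification of 3-pyramidal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is 3-pyramidal if it has exactly three involutions and they are conjugate. Gao and Garonzi classified these groups using the classification of finite simple groups, the odd order theorem, theorems of Thompson and Higman, and a computer check. We give a short proof of their theorem that uses only textbook group theory and ordinary characters. The main step is a count of pairs of involutions that produces a rational character of degree 5.

## 1. Introduction

All groups are finite, and $O(G)$ is the largest normal subgroup of $G$ of odd order. A group is *3-pyramidal* if it has exactly three involutions and they are all conjugate. Such groups arise as automorphism groups of Kirkman triple systems [2].

Let $N$ be a Sylow 2-subgroup of $\mathrm{SU}_3(4)$. Explicitly,
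$$N=\{(u,a)\in\mathbb F_{16}^2 : a+a^4=u^5\},\qquad (u,a)(v,b)=(u+v,\ a+b+uv^4).$$
Since $(u,a)^2=(0,u^5)$, its involutions are the three elements $(0,a)$ with $a\in\mathbb F_4^\times$. This is the group called "the Suzuki 2-group of order 64" in [5].

**Theorem** (Gao–Garonzi [5]). *Let $G$ be a finite group and let $K$ be the subgroup generated by its involutions. Then $G$ is 3-pyramidal if and only if one of the following holds.*

1. *$G\cong S_3\times H$, where $H$ has odd order.*
2. *$O(G)\le C_G(K)$ and $G/O(G)\cong N\rtimes A$, where $A\le\operatorname{Aut}(N)$ has order $3$ or $15$.*
3. *$O(G)\le C_G(K)$ and $G/O(G)\cong (C_{2^n}\times C_{2^n})\rtimes A$, where $n\ge1$ and $A$ is generated by the automorphism $\gamma:(a,b)\mapsto(b,(ab)^{-1})$ of order $3$.*

*In case (1), $K\cong S_3$. In cases (2) and (3), $K\cong C_2\times C_2$.*

### Previous work

Bonvicini, Buratti, Garonzi, Rinaldi and Traetta [2] established the basic properties of these groups and determined their orders. The proof of the Theorem in [5] first shows that $G$ is solvable. That step uses the odd order theorem, the classification of finite simple groups, and a case analysis through tables of maximal subgroups. The proof then applies Thompson's theorem on solvable groups with one class of involutions, Higman's classification of Suzuki 2-groups [9], and a GAP computation.

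Later generalizations [6, 8, 10] also use the classification of finite simple groups. The recent work of Guo and Zhu [8] takes the solvability of 3-pyramidal groups from [5] as an input.

The argument of [5] could be shortened by quoting other deep results. The possible Sylow 2-subgroups are known from the study of groups of 2-rank two (see [1] and [3, §5]). One could then apply Lyons's classification of the groups with Sylow 2-subgroup $N$ [11], or apply Walter's classification of the groups with abelian Sylow 2-subgroups [14] to $C_G(K)/K$. Either route moves the difficulty into a substantial theorem of the classification programme.

### What is new

The contribution of this paper is a short and elementary proof of the full Theorem. It uses none of the results just mentioned, not even the odd order theorem. It needs no block theory and no computer. To my knowledge no such proof has appeared.

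We do not prove solvability first. We determine the Sylow 2-subgroup directly (§2), and then show that it is normal modulo $O(G)$. Burnside's transfer theorem does this in all configurations but one, and Proposition 3 settles that one. The statements in §2 are known, and the statement of Proposition 3 is a consequence of [14]. The direct proof of Proposition 3 is the main new step, and it replaces the whole analysis of simple groups.

The underlying techniques are classical. The treatment of a fixed-point-free automorphism of order 3 goes back to Burnside and Neumann [12]. Section 3 combines exceptional characters in the style of Brauer, Suzuki and Dade [4], a count like that in Thompson's order formula, and an order bound of Blichfeldt–Schur type. The opening reductions in §4 are known from [2], and similar Frattini arguments appear in [6, 10].

### Tools

Besides Sylow's theorems, the Frattini argument and basic character theory, we use the following facts. See [7, Chapters 4–7] for (T1)–(T4) and [13, Chapter I] for (T5).

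* **(T1) Burnside.** Let $P$ be an abelian Sylow 2-subgroup of $H$. Elements of $P$ that are conjugate in $H$ are conjugate in $N_H(P)$. If $N_H(P)=C_H(P)$, then $H=O(H)\rtimes P$.
* **(T2) Schur–Zassenhaus.** A normal Sylow subgroup has a complement.
* **(T3) Coprime action.** Let $\beta$ be an automorphism of odd order of a 2-group $P$. Then $P=C_P(\beta)[P,\beta]$. Moreover, $\beta=1$ if it acts trivially on $P/\Phi(P)$, or if $P$ is abelian and $\beta$ fixes every involution.
* **(T4) Brauer.** A class function is a generalized character if its restriction to every nilpotent subgroup is one.
* **(T5) Chevalley–Warning.** Two quadratic forms over $\mathbb F_2$ in more than four variables have a nontrivial common zero.

## 2. The Sylow 2-subgroup

**Lemma 1.** *Let $P$ be a 2-group with exactly three involutions, permuted cyclically by an automorphism $\alpha$ of 3-power order. Then either $P\cong C_{2^n}\times C_{2^n}$ with $\alpha$ corresponding to $\gamma$, or $P\cong N$.*

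*Proof.* One involution is central, so all three are, and they generate a four-group $K$. "Invariant" will mean $\alpha$-invariant. Every nontrivial invariant subgroup contains $K$, and $C_P(\alpha)=1$.

Suppose for a moment that $V=P/K$ is elementary abelian. Then $q(xK)=x^2$ is a quadratic map $V\to K\cong\mathbb F_2^2$, whose polar form is the commutator. It has no nontrivial zero, since all involutions lie in $K$. So (T5) gives:
$$\text{if }P/K\text{ is elementary abelian, then }|P/K|\le16.\tag{2.1}$$

**Step 1: $\alpha^3=1$.** Suppose that $\beta=\alpha^3\ne1$. By induction on $|P|$, $\beta$ centralizes every proper invariant subgroup. Hence $P=[P,\beta]$ by (T3). Since $\beta$ centralizes the normal subgroup $\Phi(P)$, so does $[P,\beta]=P$. Thus squares and commutators are central, and $[x,y]^2=[x^2,y]=1$ for all $x,y$. Therefore $P/K$ is abelian.

In $P/K$, each generator $x^{-1}x^\beta$ has square $x^{-2}(x^2)^\beta=1$. So $P/K$ is elementary abelian, of order at most 16 by (2.1). A primitive ninth root of unity has degree 6 over $\mathbb F_2$, so $\mathrm{GL}_4(2)$ has no element of order 9. Hence $\beta$ is trivial on $P/K$, and $P=[P,\beta]\le K$. But $\beta$ centralizes $K$, a contradiction.

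**Step 2: abelian invariant subgroups.** As $C_P(\alpha)=1$, the map $y\mapsto y^{-1}y^\alpha$ is injective on $P$, hence surjective. It follows that
$$x\,x^\alpha x^{\alpha^2}=1\qquad\text{for all }x\in P.\tag{2.2}$$
Applying this to $x^{-1}$ and inverting gives $x^{\alpha^2}x^\alpha x=1$. So $x$ commutes with $x^\alpha$. The groups $\langle x\rangle$ and $\langle x^\alpha\rangle$ share no involution, so
$$B_x=\langle x\rangle\times\langle x^\alpha\rangle$$
is an abelian invariant subgroup.

Any abelian invariant subgroup $B$ has rank at most 2. Comparing orders gives $B=B_x$ for every $x\in B$ of maximal order. The same applies to the invariant subgroups of $B$, which are therefore the groups $\{b\in B:b^{2^k}=1\}$. In particular:

$(*)$ *The invariant subgroups of $B$ form a chain, and each proper one consists of squares of elements of $B$.*

If $P$ is abelian, then $P=B_x$ for some $x$, say of order $2^n$. Identify $x$ with $(g,1)$ and $x^\alpha$ with $(1,g^{-1})$, where $g$ generates $C_{2^n}$. By (2.2), $\alpha$ becomes $\gamma$. From now on assume that $P$ is nonabelian.

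**Step 3: every $B_x$ is normal in $P$.** In $P\rtimes\langle\alpha\rangle$, the $|P|$ conjugates of $\alpha$ under $P$ fill the coset $\alpha P$. So Step 2 applies to each $\alpha g$ with $g\in P$, and $x$ commutes with $x^{\alpha g}$.

Let $L$ be the normal closure of $x$ in $P$. We have shown that $[L,L^\alpha]=1$, so $L$, $L^\alpha$ and $L^{\alpha^2}$ centralize one another. By (2.2), each lies in the product of the other two. Their product is therefore abelian. It is invariant and its exponent is the order of $x$, so it equals $B_x$. Hence $B_x\trianglelefteq P$.

**Step 4: $P/K$ is elementary abelian.** Let $x,y\in P$ not commute, and put $D=B_x\cap B_y\ge K$. Then $D$ is proper in both $B_x$ and $B_y$, is central in $B_xB_y$, and contains $[B_x,B_y]$.

Choose $a\in B_x\setminus D$ with $a^2\in D$. By $(*)$ there is $b\in B_y$ with $b^2=a^{-2}$. Then $(ab)^2=[b,a]$, and this lies in $K$ because $[b,a]^2=[b,a^2]=1$. If $D>K$, then $(*)$ gives $e\in D$ with $e^2=[b,a]$. Then $(abe)^2=1$, so $abe\in K$ and $a\in B_y$, a contradiction. Thus $D=K$.

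It follows that squares in $B_x$ centralize $B_y$, so $B_{x^2}B_y$ is abelian. Since $y\notin B_{x^2}$, $(*)$ gives $B_{x^2}\le B_y$. Hence $x^2\in D=K$. This holds for every noncentral $x$. For central $z$ we then have $z^2=x^{-2}(xz)^2\in K$ as well.

**Step 5: $P\cong N$.** Write $V=P/K$ and $K$ additively, and let $\omega$ generate $\mathbb F_4^\times$. By (2.2), $V$ is an $\mathbb F_4$-space with $\alpha$ acting as $\omega$. Identify $K$ with $\mathbb F_4$ so that $\alpha$ acts on it as $\omega^2$. Then $q(\omega v)=\omega^2q(v)$, and the polar form $f$ of $q$ satisfies $f(\omega u,\omega v)=\omega^2f(u,v)$.

Expanding $f(\omega^2u,\omega^2v)=\omega f(u,v)$ with $\omega^2=1+\omega$ gives $f(\omega u,v)=f(u,\omega v)$. Hence $f(\omega^2u,v)=f(\omega u,\omega v)=\omega^2f(u,v)$, and $f$ is $\mathbb F_4$-bilinear. So $q$ is a quadratic form over $\mathbb F_4$ with no nontrivial zero. Since $f$ is alternating and nonzero, (2.1) gives $\dim_{\mathbb F_4}V=2$.

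In coordinates $s,t\in\mathbb F_4$, the form factors as
$$q(s,t)=c(s+\xi t)(s+\xi^4t)=c(s+\xi t)^5,\qquad c\in\mathbb F_4^\times,\quad \xi\in\mathbb F_{16}\setminus\mathbb F_4 .$$
As $c$ is a fifth power in $\mathbb F_{16}$, we may identify $V$ with $\mathbb F_{16}$ so that $q(v)=v^5$. This is the squaring map of $N$. Finally, $q$ gives the squares and commutators of lifts of an $\mathbb F_2$-basis of $V$, and these determine the central extension $P$ of $K$. So $P\cong N$. ∎

**Lemma 2.** *Identify $\Phi(N)=\{(0,a):a\in\mathbb F_4\}$ with $\mathbb F_4$, and $N/\Phi(N)$ with $\mathbb F_{16}$. An automorphism $\sigma$ of $N$ of odd order acts on $N/\Phi(N)$ as multiplication by some $\lambda\in\mathbb F_{16}^\times$, and on $\Phi(N)$ as multiplication by $\lambda^5$. Every subgroup of $\operatorname{Aut}(N)$ of odd order has order dividing $15$.*

*Proof.* Having odd order, $\sigma$ acts on $\mathbb F_4$ as a scalar $\kappa$. On $\mathbb F_{16}$ it satisfies $\sigma(v)^5=\kappa v^5$. So it multiplies the nondegenerate $\mathbb F_4$-bilinear form $uv^4+u^4v$ by $\kappa$, and is therefore $\mathbb F_4$-linear. Write $\sigma(v)=\lambda v+\nu v^4$. Then
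$$\kappa v^5=\sigma(v)^5=\lambda\nu^4v^2+(\lambda^5+\nu^5)v^5+\lambda^4\nu v^8\qquad\text{for all }v\in\mathbb F_{16},$$
so $\lambda\nu=0$. No odd power of $v\mapsto\nu v^4$ is the identity. Hence $\nu=0$ and $\kappa=\lambda^5$. By (T3), the map $\sigma\mapsto\lambda$ embeds any subgroup of odd order in $\mathbb F_{16}^\times$. ∎

## 3. A character of degree five

Let $\mu$ be the group of fifth roots of unity in $\mathbb F_{16}$. The polynomial $1+x+x^2+x^3+x^4$ is irreducible over $\mathbb F_2$. So $\mu$ acts irreducibly on the additive group of $\mathbb F_{16}$. Also, the only nontrivial $\mathbb F_2$-linear relation among the five elements of a coset of $\mu$ is that their sum is zero.

**Proposition 3.** *Let $H$ be a group with $O(H)=1$ whose Sylow 2-subgroup $E$ is the additive group of $\mathbb F_{16}$. Suppose that $N_H(E)$ induces on $E$ exactly the multiplications by $\mu$. Then $E\trianglelefteq H$.*

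*Proof.* Let $T_0,T_1,T_2$ be the cosets of $\mu$ in $\mathbb F_{16}^\times$. By (T1), $H$ has three classes of involutions $X_0,X_1,X_2$, with $X_i\cap E=T_i$. Let $Y_i$ be the set of elements of $H$ whose 2-part lies in $X_i$.

Let $z\in T_i$. No nontrivial element of $\mu$ fixes $z$, so (T1) gives $C_H(z)=O_z\rtimes E$ with $|O_z|$ odd. The elements with 2-part $z$ form the coset $zO_z$. Therefore
$$|Y_i|=|X_i|\,|O_z|=|H|/16 .$$

Let $p_{ijk}$ be the proportion of pairs $(a,b)\in X_i\times X_j$ with $ab\in Y_k$. We compute these numbers in two ways.

**Step 1: counting.** We claim that
$$p_{ijk}\text{ is symmetric in }i,j,k,\qquad p_{iii}=0,\qquad p_{010}+p_{011}+p_{012}=1.\tag{3.1}$$
The last equation holds because two involutions whose product has odd order are conjugate.

Fix $z\in T_k$. If $a,b$ are involutions and $ab$ has 2-part $z$, then $a$ and $b$ invert $ab$, so they lie in $C_H(z)$. For an involution $u\in E$, Sylow's theorem in $\langle u\rangle O_z$ shows that the involutions in $uO_z$ are exactly the $C_H(z)$-conjugates of $u$. So the number of pairs in $X_i\times X_j$ with product in $zO_z$ is
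$$\sum_{u\in T_i,\ v\in T_j,\ u+v=z}|C_H(z):C_H(\langle u,v,z\rangle)|^2 .$$
Here we used $\langle u,z\rangle=\langle v,z\rangle=\langle u,v,z\rangle$. Average this over the five elements $z\in T_k$, multiply by $|X_k|$, and divide by $|X_i||X_j|$. Since $|C_H(z)|=|H|/|X_k|$, we obtain
$$p_{ijk}=\frac{|H|^2}{5\,|X_i||X_j||X_k|}\sum_{\substack{(u,v,z)\in T_i\times T_j\times T_k\\ u+v+z=0}}\frac1{|C_H(\langle u,v,z\rangle)|^{2}} .$$
This is symmetric in $i,j,k$. The sum is empty when $i=j=k$, since no three elements of $T_i$ add to zero. This proves (3.1).

**Step 2: three characters.** Send the five elements of $T_k$ to the five diagonal $5\times5$ matrices with one diagonal entry $1$ and four diagonal entries $-1$. The product of these matrices is the identity, so this defines a representation of $E$. Its character $\psi_k$ equals $-3$ on $T_k$. It equals $1$ on the other ten involutions, which are the sums of two distinct elements of $T_k$.

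For $k\ne l$, define a class function on $H$ by
$$\theta_{kl}=4(\mathbf 1_{Y_l}-\mathbf 1_{Y_k}),$$
where $\mathbf 1_Y$ is the indicator function of $Y$. Its restriction to $E$ is $\psi_k-\psi_l$. Up to conjugacy, a nilpotent subgroup of $H$ has the form $D\times U$ with $D\le E$ and $|U|$ odd. On this subgroup $\theta_{kl}$ is the inflation of $(\psi_k-\psi_l)|_D$. By (T4), $\theta_{kl}$ is a generalized character.

Since $|Y_i|=|H|/16$, we have
$$\theta_{kl}(1)=0,\qquad\langle\theta_{kl},\theta_{kl}\rangle=2,\qquad\langle\theta_{01},\theta_{02}\rangle=1 .$$
So $\theta_{01}$ and $\theta_{02}$ are differences of two irreducible characters, and they share exactly one constituent, with the same sign. Hence there are a sign $\varepsilon$ and distinct irreducible characters $\varepsilon\chi_0,\varepsilon\chi_1,\varepsilon\chi_2$ such that $\theta_{kl}=\chi_k-\chi_l$ for all $k\neq l$.

In particular, $\chi_k+4\cdot\mathbf 1_{Y_k}$ does not depend on $k$. Write $\chi(X_i)$ for the value of $\chi$ on $X_i$. Then there are integers $d\ne0$ and $c_0,c_1,c_2$ with
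$$\chi_k(1)=d,\qquad\chi_k(X_i)=c_i-4\delta_{ik}.$$

**Step 3: $d=5$.** If $\pm\chi$ is irreducible, the average of $\chi(ab)$ over $X_i\times X_j$ is $\chi(X_i)\chi(X_j)/\chi(1)$, because class sums act as scalars. Averaging $\theta_{kl}(ab)$ therefore gives
$$4d\,(p_{ijl}-p_{ijk})=\chi_k(X_i)\chi_k(X_j)-\chi_l(X_i)\chi_l(X_j).$$
For $\{i,j,l\}=\{0,1,2\}$, two instances of this identity are
$$d\,(p_{iij}-p_{iii})=4-2c_i,\qquad d\,(p_{ijl}-p_{iji})=-c_j .$$
By (3.1), these say that
$$d\,p_{iij}=4-2c_i,\qquad d\,p_{012}=4-2c_i-c_j .$$
Interchanging $i$ and $j$ in the second equation shows that all the $c_i$ have the same value $c$. The last part of (3.1) now yields
$$d=2(4-2c)+(4-3c)=12-7c .$$
On the other hand,
$$\langle\chi_0|_E,1_E\rangle=\frac{d+5(c-4)+10c}{16}=\frac{c-1}2 .$$
Since $\varepsilon\chi_0$ is a character, this number is zero or has the same sign as $d$. So $(c-1)(12-7c)\ge0$. As $c$ is an integer, $c=1$ and $d=5$.

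**Step 4: conclusion.** Now $\chi=\chi_0$ is an irreducible character of degree 5. Its values on involutions are $-3$ and $1$, so its kernel lies in $O(H)=1$. Galois automorphisms fix $\chi_0-\chi_1$ and permute the irreducible characters, so $\chi$ is rational-valued. Thus $H$ is a group of $5\times5$ matrices with rational characteristic polynomials.

If an element of $H$ has odd prime power order $m>1$, it follows that $\varphi(m)\le5$. So either $m=3$ and the trace is $2$ or $-1$, or $m=5$ and the trace is $0$. Let $R$ be a Sylow subgroup of odd order. The generalized character $\chi(\chi-2)(\chi+1)$ takes the value $90$ at the identity and vanishes on the rest of $R$. Its inner product with $1_R$ is the integer $90/|R|$. Hence $|H|$ divides $16\cdot45$. Since $80$ divides $|N_H(E)|$, the number $r$ of Sylow 2-subgroups of $H$ divides $9$.

Suppose that $r>1$, and take a 5-element $g\in N_H(E)$ acting nontrivially on $E$. Since $r\not\equiv1\pmod5$, $g$ normalizes a second Sylow 2-subgroup $F$. As $g$ acts irreducibly on $E$, we get $N_E(F)=E\cap F=1$. So $F$ has 16 conjugates under $E$, contradicting $r\le9$. Thus $r=1$. ∎

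## 4. Proof of the Theorem

Let $G$ be 3-pyramidal and put $C=C_G(K)$. The action on the involutions makes $G/C$ a transitive subgroup of $S_3$. Two distinct involutions generate a dihedral group with at most three involutions. This group is $S_3$ or $C_2\times C_2$, so it contains all three involutions and equals $K$.

If $K\cong S_3$, then $K\cap C=1$ and $|G:C|\le6$, so $G=K\times C$. The group $C$ contains no involution, and (1) holds.

Now let $K\cong C_2\times C_2$. Then $[K,O(G)]\le K\cap O(G)=1$. The group $K$ embeds in $G/O(G)$, and every involution of $G/O(G)$ lifts to an involution of $G$. So $G/O(G)$ is again 3-pyramidal with commuting involutions, and we may assume that $O(G)=1$.

**The index of $C$ is 3.** Let $G_0/C$ be the normal subgroup of order 3 in $G/C$, and let $R$ be a Sylow 3-subgroup of $G_0$. An involution $t$ normalizing $R$ would satisfy $[t,R]\le K\cap R=1$, whereas $R$ is transitive on the involutions. So $|N_G(R)|$ is odd. The Frattini argument gives $G=G_0N_G(R)$. Since $|G:G_0|\le 2$, we get $G=G_0$.

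Let $P$ be a Sylow 2-subgroup of $G$, so that $K\le P\le C$. The Frattini argument gives $G=CN_G(P)$, so there is a 3-element $g\in N_G(P)\setminus C$. Lemma 1 applies to the action of $g$ on $P$.

**Suppose that $P$ is abelian.** The group $N_C(P)/C_C(P)$ has odd order and fixes every involution, so it is trivial by (T3). Since $O(C)\le O(G)=1$, (T1) gives $C=P$. Thus $G=P\rtimes\langle g\rangle$ with $g$ of order 3, and (3) holds by Lemma 1.

**Suppose that $P\cong N$.** Put $H=C/K$ and $E=P/K$. The preimage $M$ of $O(H)$ is normal in $G$ and has $K$ as a central Sylow 2-subgroup. By (T1), $M=O(M)\times K=K$. So $O(H)=1$.

The group $N_C(P)$ centralizes $K$ and is generated by $P$ and elements of odd order. By Lemma 2, the group induced on $E$ by $N_H(E)=N_C(P)/K$ is therefore $1$ or $\mu$. In the first case $H=E$ by (T1). In the second case $E\trianglelefteq H$ by Proposition 3. So $P$ is normal in $C$, and hence in $G$.

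By (T2), $G=P\rtimes A$ with $|A|$ odd. The subgroup $C_A(P)$ is normal in $G$, so it is trivial and $A\le\operatorname{Aut}(N)$. The order of $A$ is divisible by 3, and it divides 15 by Lemma 2. Thus (2) holds.

**The converse.** A group as in (1) is clearly 3-pyramidal, with $K\cong S_3$. In cases (2) and (3), the involutions of $G/O(G)$ are the three involutions of its normal Sylow 2-subgroup. An element of order 3 in $A$ permutes them cyclically. This follows from Lemma 2 in case (2), and from the formula for $\gamma$ in case (3).

Each of these involutions lifts to an involution $t$ of $G$. The lift is unique, since $O(G)\le C_G(K)$ gives $(tx)^2=x^2\ne1$ for $1\ne x\in O(G)$. So the quotient map induces a $G$-equivariant bijection between the involutions of $G$ and those of $G/O(G)$, and $G$ is 3-pyramidal. A Sylow 2-subgroup of $G$ is isomorphic to one of $G/O(G)$, so it contains a four-group, which must be $K$. ∎

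**Remark.** The proof shows that $G/O(G)$ is solvable for every 3-pyramidal group $G$. The odd order theorem then gives the corollary of [5] that $G$ itself is solvable. It cannot be avoided for that corollary, because $S_3\times H$ is 3-pyramidal for every group $H$ of odd order.
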